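# Topological Fulde-Ferrell states beyond mean-field theory in spin-orbit-coupled alkaline-earth-metal-like atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a topological Fulde-Ferrell phase survives quantum fluctuations in a one-dimensional lattice gas with spin-orbit coupling and the on-site interactions of an orbital Feshbach resonance. The proof conserves the atom number, is uniform in the system size, and covers an open set of parameters. The open and closed channels lock to one pairing momentum, the ground state is twofold degenerate up to an exponentially small splitting, and single-atom excitations are gapped except at the edges. We also prove that the doublet is absent when the open channel lies far above the chemical potential, the regime in which mean-field theory places the topology in the closed channel alone.

## I. Introduction

An orbital Feshbach resonance (OFR) [1] provides a tunable interaction between the clock states of alkaline-earth-metal-like atoms, with two scattering channels coupled by nuclear-spin exchange. Clock lasers add a synthetic spin-orbit coupling (SOC) [2]. Wang, Pan, Cui, Zhang, and Yi [3] combined these ingredients in a quasi-one-dimensional gas. In mean-field theory they found a topological Fulde-Ferrell (tFF) state [4] whose Zak phase comes entirely from the closed channel. They left open how quantum fluctuations affect its topology.

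Fluctuations matter in one dimension, where the density mode is gapless. Bosonization predicts that Majorana modes survive in two wires that exchange only pairs [5], and numerical work supports this [6]. The closest study is that of Iemini *et al.* [7], who applied both methods to alkaline-earth-like atoms with crossed SOC. Exact ground states are known for specially constructed Hamiltonians [8]. Lapa and Levin [9] obtained rigorous results without fine tuning, for wires coupled nonlocally to a superconducting reservoir. Edge correlations have also recently been found numerically in a single attractive chain [10]. To our knowledge, no published proof establishes a stable phase of this kind for a short-range, number-conserving Hamiltonian, with or without finite-momentum pairing.

In this work, we give such a proof for a lattice version of the setup of Ref. [3]. The topological phase appears when both channels are paired, where the mean-field Zak phases add up to zero modulo $2\pi$. A system with only the closed channel active has no parity doublet.

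Our argument is of Peierls type. It draws on the exponential localization method of Fröhlich and Lieb [11] and on Agmon's weighted estimates [12]; Yin and Lucas [13] recently gave a different Peierls argument for gapless magnets. The new step is a way of cutting the chain at a cost much smaller than the energy of a domain wall.

Section II defines the model, and Sec. III establishes the tFF state. Section IV locates it in the phase diagram and treats the closed-channel regime. Section V derives the pair correlations, and Sec. VI concludes.

## II. Model

We group the four states into an open channel, $(e_o,g_o)=(e{\uparrow},g{\downarrow})$, and a closed channel, $(e_c,g_c)=(e{\downarrow},g{\uparrow})$. The Hamiltonian is

$$
\begin{aligned}
H={}&\sum_{i,j}\Big[-t\big(e^{i\phi/2}e^\dagger_{i,j+1}e_{i,j}+e^{-i\phi/2}g^\dagger_{i,j+1}g_{i,j}+{\rm H.c.}\big)+\delta_ie^\dagger_{i,j}e_{i,j}\\
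&-\Omega_i\big(e^\dagger_{i,j+1}g_{i,j}+{\rm H.c.}\big)\Big]+\frac12\sum_{j,\pm}U_\pm A^\dagger_{\pm,j}A_{\pm,j}.
\end{aligned}\tag{1}
$$

Here $i=o,c$, $A_{\pm,j}=\Delta_{c,j}\mp\Delta_{o,j}$, $\Delta_{i,j}=e_{i,j}g_{i,j}$, and $\phi\in(0,\pi)$ is the recoil phase per site. The recoil, detunings, and interactions follow Ref. [3]. The lasers couple neighboring sites, as in Refs. [7,14]. The Hamiltonian conserves the atom number $N$ and the channel parity $P=(-1)^{N_o}$. We set $t=1$.

The modes $g_{i,j}$ and $e_{i,j+1}$ form cell $j$, and we take an open chain of $L$ cells. In each channel a cell has a lower level $a_{i,j}=\cos\alpha_i\,g_{i,j}+\sin\alpha_i\,e_{i,j+1}$ at energy $E_i=(\delta_i-\Lambda_i)/2$ and an upper level $b_{i,j}$ at $E_i+\Lambda_i$. Here $\Lambda_i=(\delta_i^2+4\Omega_i^2)^{1/2}$ and $\cos2\alpha_i=\delta_i/\Lambda_i$. The terms that contain only lower levels are

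$$
\begin{aligned}
H_a={}&\sum_{i,j}\big[-t_i(e^{ik_i}a^\dagger_{i,j+1}a_{i,j}+{\rm H.c.})+E_in_{i,j}+\bar Us_i^2n_{i,j}n_{i,j+1}\big]\\
&+U_xs_os_c\sum_j\big(a^\dagger_{o,j+1}a^\dagger_{o,j}a_{c,j}a_{c,j+1}+{\rm H.c.}\big),
\end{aligned}
$$

where $n_{i,j}=a^\dagger_{i,j}a_{i,j}$, $s_i=\Omega_i/\Lambda_i$, $\bar U=(U_++U_-)/2$, $U_x=(U_--U_+)/2$, and

$$
t_ie^{ik_i}=\cos(\phi/2)-i(\delta_i/\Lambda_i)\sin(\phi/2).
$$

Thus SOC and detuning move the band minima to $k_o$ and $k_c$. We keep the upper levels throughout.

We parametrize the couplings with a large integer $\ell$, which plays the role of a healing length:

$$
\bar Us_i^2+2t_i=\frac{u_i}{\ell^2},\quad U_xs_os_c=-\frac{w}{\ell^2},\quad \mu-E_i+2t_i=\frac{\mu_i}{\ell^2},\quad k_o-k_c=\frac q\ell .\tag{2}
$$

We take $w>0$, since $a_o\to ia_o$ reverses its sign. Choose fillings $\bar\rho_i\in(0,1)$, write $\bar B_i=\bar\rho_i(1-\bar\rho_i)$, and define

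$$
Q=2\,\frac{t_o\bar B_ok_o+t_c\bar B_ck_c}{t_o\bar B_o+t_c\bar B_c},\qquad q_i=\ell\,(k_i-Q/2).\tag{3}
$$

These fillings are selected by

$$
\mu_i=2u_i\bar\rho_i+(1-2\bar\rho_i)(t_iq_i^2-2w\bar B_{i'}),\qquad i'\ne i.\tag{4}
$$

We now apply a Jordan-Wigner transformation,

$$
S^-_{o,j}=e^{-iQj/2}(-1)^{N_o(<j)}a_{o,j},\qquad S^-_{c,j}=e^{-iQj/2}P(-1)^{N_c(<j)}a_{c,j},
$$

with the upper levels treated likewise. Local terms that conserve $N$ and $P$ remain local. Up to terms at the ends, $\mathcal H=\ell(H-\mu N)$ becomes

$$
\mathcal H=\ell\sum_{i,j}t_ih_{i,j}+\frac1\ell\sum_jv_j+\sum_jr_j+\ell\sum_{i,j}\Lambda_in^b_{i,j},\tag{5}
$$

$$
\begin{aligned}
h_{i,j}&=n_{i,j}+n_{i,j+1}-2n_{i,j}n_{i,j+1}-(e^{iq_i/\ell}S^+_{i,j+1}S^-_{i,j}+{\rm H.c.}),\\
v_j&=\sum_i(u_in_{i,j}n_{i,j+1}-\mu_in_{i,j})-w(S^+_{o,j}S^+_{o,j+1}S^-_{c,j}S^-_{c,j+1}+{\rm H.c.}).
\end{aligned}
$$

The remainder $r_j$ acts on cells $j$ and $j+1$ and has norm $O(\ell)$. It vanishes when compressed to states in which their upper levels are empty. Rotating spin $(i,j)$ about $z$ by $q_ij/\ell$ turns $h_{i,j}$ into $1-\mathsf X_{j,j+1}$, where $\mathsf X$ swaps two spins. We call this the untwisted frame.

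Consider product states with Bloch vectors $\mathbf n=(\mathbf n_o,\mathbf n_c)$ that vary slowly in $x=j/\ell$. Write $\langle n_{i,j}\rangle=\rho_i$ and $\langle S^-_{i,j}\rangle=\sqrt{B_i}\,e^{i\theta_i}$, with $B_i=\rho_i(1-\rho_i)$. Their energy is $\mathcal E[\mathbf n]=\int\epsilon\,dx$, where

$$
\epsilon=\sum_i\Big\{t_i\Big[\frac{\rho_i'^2}{4B_i}+B_i(\theta_i'-q_i)^2\Big]+u_i\rho_i^2-\mu_i\rho_i\Big\}-2wB_oB_c\cos2(\theta_o-\theta_c).\tag{6}
$$

In the untwisted frame the bracket is $|\mathbf n_i'|^2/4$.

By a symmetry we mean an element of the group generated by $e^{i\theta N}$ and $P$. The locked states $\rho_i=\bar\rho_i$, $\theta_o-\theta_c\in\{0,\pi\}$ form a single symmetry orbit $\mathcal C$, consisting of two circles. Let $\epsilon_*$ be their energy density and $d(\mathbf n)$ the distance to $\mathcal C$. Our hypothesis is that they are strictly stable classically. That is, for some $\kappa>0$,

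$$
\int(\epsilon-\epsilon_*)\,dx\ \ge\ \kappa\int\big(|\mathbf n'|^2+d(\mathbf n)^2\big)\,dx\tag{S}
$$

for every finite-energy path whose two end points are related by a symmetry. Section IV verifies (S) in an explicit window.

## III. Topological Fulde-Ferrell state

**Theorem 1.** Let $(t_i,u_i,w,q,\bar\rho_i)$ range over a compact set on which $t_i,w>0$, $0<\bar\rho_i<1$, and (S) holds with one $\kappa$. Let $U_\pm$ be bounded. Fix $0<\eta<1/2$ and $r\ge1$. There are constants $C,\ell_0,\eta_0>0$ such that the following holds for $\ell\ge\ell_0$, $\Lambda_i\ge\ell^4$, and all $L\ge C\ell$.

One may add to $H$ any terms conserving $N$ and $P$ that act within $\ell$ cells of an end. One may also add such terms anywhere, with fixed finite range and norm at most $\eta_0/\ell^2$ per cell. Let $\Psi$ be a ground state of $H-\mu N$ with definite $N$ and $P$, and let $\hat H$ be $H-\mu N$ minus its ground-state energy.

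**(i) Degeneracy.** A state with the same $N$ and opposite $P$ has excitation energy at most $Ce^{-L/\ell}$.

**(ii) Edge states.** There are Hermitian operators $Z_L,Z_R$ of norm at most one, supported within $C\ell$ cells of the left and right end. They conserve $N$, anticommute with $P$, and satisfy

$$
(-1)^N\langle Z_LZ_R\rangle\ge1-\eta,\qquad \langle Z_{L,R}\,e^{-\tau\hat H}Z_{L,R}\rangle\ge1-\eta\quad\text{for }0\le\tau\le e^{L/\ell}/C .
$$

**(iii) Bulk gap.** There is a $\tau_0\le C\ell$ such that, for fermion creation or annihilation operators $c_j,c_{j'}$ in cells $j,j'$ and integers $m\ge0$,

$$
|\langle c_j^\dagger e^{-m\tau_0\hat H}c_{j'}\rangle|\le Ce^{-m-|j-j'|/\ell}+Ce^{-(l_j+l_{j'})/\ell}.\tag{7}
$$

Here $l_j$ is the distance to the nearer end. The single-atom spectral weight at cell $j$ below the energy $1/(2\tau_0)$ is therefore at most $Ce^{-l_j/\ell}$. At the left end, however, an atom can be added or removed at a cost of at most $C/\ell^2$.

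**(iv) Fulde-Ferrell pairing.** Let an overline denote the average over $\ell$ consecutive values of $j$, at least $C\ell$ from the ends. For all channels $i,i'$ and $2\le|p|\le r\ell$,

$$
\Big|\overline{\langle\Delta^\dagger_{i,j+p}\Delta_{i',j}\rangle}-s_is_{i'}\bar B_i\bar B_{i'}e^{-iQp}\Big|\le\eta,\qquad \big|\overline{\langle n_{i,j}\rangle}-\bar\rho_i\big|\le\eta .\tag{8}
$$

The operators $Z_{L,R}$ are the number-conserving counterparts of the Majorana products $i\gamma_o\gamma_c$ at each end. The added terms may be disordered, so no fine tuning is involved.

Below, $E(\cdot)$ denotes a lowest eigenvalue. Constants are independent of $\ell$ and $L$, and $o(1)$ refers to $\ell\to\infty$, uniformly in $L$. Energies are in the units of Eq. (5), in which a domain wall between the two circles of $\mathcal C$ costs of order one.

### A. Pinning a cell

We work here in the untwisted frame. For either channel,

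$$
1-\mathsf X_{jj'}\le(j'-j)\sum_{j\le l<j'}h_l .\tag{9}
$$

This special case of the moving-particle inequality [15] follows by induction from

$$
\frac{1-\mathsf X_{13}}{x+y}\le\frac{1-\mathsf X_{12}}x+\frac{1-\mathsf X_{23}}y .
$$

On total spin $3/2$ both sides vanish. On total spin $1/2$ this is the Cauchy-Schwarz inequality $|A+B|^2/(x+y)\le|A|^2/x+|B|^2/y$.

Let $P_J$ project onto maximal total spin in an interval $J$. The total-spin formula gives $\sum_{j<j'\in J}(1-\mathsf X_{jj'})\ge|J|(1-P_J)$. Hence

$$
1-P_J\le\tfrac12|J|^2\sum_{l,\,l+1\in J}h_l .\tag{10}
$$

To *pin* a cell is to restrict the Hamiltonian to states in which its two spins point along chosen directions. The cost is the increase of the ground-state energy. Write $K_I$ for the part of the first sum in Eq. (5) that lies within an interval $I$.

**Lemma 1.** Let $I$ have between $\delta\ell$ and $\ell$ cells and no upper levels, and let $\mathcal H'=K_I+V$. Suppose that for each interval $J$ in the interior of $I$ there is a $V_J$ acting trivially on $J$, with $\|V-V_J\|\le C|J|/\ell$. Then some interior cell can be pinned at a cost of at most $C_\delta\ell^{-1/9}$.

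*Proof.* The bound $C\ell^\beta$ holds for $\beta=1$, because the terms touching one cell have norm $O(\ell)$. We show that if it holds for all such problems with $\beta\in\{1,1/3\}$, then it holds with $(2\beta-1)/3$. Two iterations prove the lemma.

Let $\psi$ be a ground state of $\mathcal H'$. Divide $I$ into thirds $I_1,I_2,I_3$, and put $\tilde{\mathcal H}=\mathcal H'-K_{I_2}/2$. Pin $\tilde{\mathcal H}$ once in $I_1$ and once in $I_3$, at cost $C\ell^\beta$. Up to an operator of norm $O(1)$, the cells between the pins now decouple and carry nonnegative energy. Replacing them by a product state that interpolates geodesically between the pins gives a trial state for $\mathcal H'$, with exchange energy $O(1/\delta)$ there. Thus

$$
\tfrac12\langle K_{I_2}\rangle_\psi\le E(\mathcal H')-E(\tilde{\mathcal H})\le C\ell^\beta .
$$

By averaging, some window $J=[j_0-D,j_0+D]\subset I_2$ has $\sum_{i,\,l\in J}\langle h_{i,l}\rangle\le CD\ell^{\beta-2}$. Take $D$ to be a small multiple of $\ell^{(2-\beta)/3}$. Equation (10) then gives $\langle P_J^oP_J^c\rangle\ge1/2$.

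For a direction $\mathbf m_i$, let $\nu_{i,j}$ project onto the opposite spin state. Define

$$
G=G_oG_c,\qquad G_i=\prod_{j\in J}\big[1-(1-z_j)\nu_{i,j}\big],\qquad z_j=\sin\frac{\pi|j-j_0|}{2D}.
$$

Since $z_{j_0}=0$, the vector $G\psi$ is pinned at $j_0$. Its energy satisfies

$$
\langle G\psi|\mathcal H'-E(\mathcal H')|G\psi\rangle=\tfrac12\langle[G,[\mathcal H',G]]\rangle_\psi .\tag{11}
$$

We average over both directions, denoting this by $\mathbb E$. The operator $G_i^2$ dominates the projector onto the fully aligned state, whose average is $P_J^i/(|J|+1)$. Therefore $\mathbb E\langle G^2\rangle\ge1/(CD^2)$.

For upper bounds, consider one channel. Let $\mathcal N$ count the flipped spins in the middle half of $J$, where $z_j^2\le1/2$, and let $M$ be the number of cells there. On a multiplet of spin $S$, the average of a function of $\mathcal N$ is its mean over the integers from $M/2-S$ to $M/2+S$. This gives the operator bounds

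$$
\mathbb E\,G_i^2\le\mathbb E\,(1+\mathcal N)2^{-\mathcal N}\le C/D .
$$

Let $G_{i\setminus j}$ be $G_i$ without its factor at $j$. Direct computation gives

$$
[G_i,[h_{i,j},G_i]]\le(z_j-z_{j+1})^2\big(\nu_{i,j}G_{i\setminus j}^2+\nu_{i,j+1}G_{i\setminus j+1}^2\big).
$$

For either end $l$ of the bond, $(z_j-z_{j+1})^2\le CD^{-2}(1-z_l^2+D^{-2})$. Now mark each flipped spin $l$ independently with probability $1-z_l^2$. Then $\sum_l(1-z_l^2)\nu_{i,l}G^2_{i\setminus l}$ is the probability of exactly one mark, which is at most $(1+\mathcal N)2^{-\mathcal N}$. Also $G^2_{i\setminus l}\le2^{1-\mathcal N}$. Consequently

$$
\sum_j[G_i,[h_{i,j},G_i]]\le CD^{-2}(1+\mathcal N)2^{-\mathcal N}.
$$

The exchange terms thus contribute at most $C\ell/D^4$ to the average of Eq. (11). The operator $V_J$ commutes with $G$. By Cauchy-Schwarz and $\mathbb EG^2\le C/D^2$, the difference $V-V_J$ contributes at most $C/(\ell D)$. Dividing by $\mathbb E\langle G^2\rangle$, we find directions for which the cost is at most

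$$
C\ell/D^2+CD/\ell\le C\ell^{(2\beta-1)/3}.\qquad\square
$$

### B. A local energy inequality

Fix $r\ge5$. Call a path $\eta$-flat if, for $|x|\le r$, it stays within distance $\eta$ of a single point of $\mathcal C$.

**Lemma 2.** There are $R>r$ and $c\in(0,1]$, depending on $r$ and $\eta$, with the following property. Let $\mathbf n$ be a path on an interval containing $[-R,R]$ that is not $\eta$-flat. Then there is a path $\tilde{\mathbf n}$ with $\mathcal E[\tilde{\mathbf n}]\le\mathcal E[\mathbf n]-c$, the same left end point, and a right end point that differs by a symmetry.

*Proof.* Failure of flatness gives $\int_{-r}^r(|\mathbf n'|^2+d^2)\ge c_1>0$. Take $x_-\le-r$ and $x_+\ge r$, and let $d_\pm=d(\mathbf n(x_\pm))$. Join both of these points to $\mathcal C$ by unit-speed geodesics and apply (S):

$$
\int_{x_-}^{x_+}(\epsilon-\epsilon_*)\ge\kappa\int_{x_-}^{x_+}(|\mathbf n'|^2+d^2)-C(d_-+d_+).
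$$

Replace this part of the path by one that runs to the nearest point of $\mathcal C$, rests there, and then runs a distance $d_+$ to a symmetry image of $\mathbf n(x_+)$. Apply the same symmetry for $x>x_+$. The new part has excess energy at most $C(d_-+d_+)$.

If we can choose $|x_\pm|\le R$ with $d_\pm\le\kappa c_1/(8C)$, the gain is at least $\kappa c_1/2$. Otherwise $\int_{-R}^R d^2\ge(R-r)(\kappa c_1/8C)^2$, and the choice $x_\pm=\pm R$ gains at least one for large $R$. $\square$

Divide the chain into blocks of $\ell$ cells, labeled by $X$. Choose a smooth $f\ge0$ supported in $(0,1/4)$ with integral one, and set

$$
M_{i,X}=\frac1\ell\sum_jf(j/\ell-X)S^-_{i,j},\qquad O_X=\frac{M^\dagger_{o,X}M_{c,X}+{\rm H.c.}}{2(\bar B_o\bar B_c)^{1/2}},\qquad W_X=\chi(O_XO_{X+1}).
$$

Here $\chi$ is smooth, $0\le\chi\le1$, and $\chi$ equals one below $1/2$ and zero above $3/4$. The $O_X$ are bounded, commute with each other, conserve $N$, and anticommute with $P$. Their classical values on $\mathcal C$ are $\pm1$. There is a constant $a>0$ such that $W_X=1$ wherever $|O_X|\le a$.

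Place $x=0$ at the start of block $X$, at least $(R+5)\ell$ cells from the ends. Let $Y$ be a symmetric Hermitian operator with $\|Y\|\le1$, supported in $|x|\le r$. We allow $Y=W_X$, or a constant plus a block average of translates of an operator on a bounded number of cells. Let $y[\mathbf n]$ be its classical value, and let $y_\eta$ be the supremum of $|y|$ over $\eta$-flat paths. Finally, let $N^b_X$ count the upper-level atoms in $|x|\le4$.

**Lemma 3.** Let $\mathcal H_1$ be $\mathcal H$ plus symmetric terms, each supported to the left or to the right of $|x|\le R+3$. Then

$$
E\big(\mathcal H_1-cY-\tfrac12\ell^5N_X^b\big)\ge E(\mathcal H_1)-cy_\eta-C\eta_0-o(1).
$$

*Proof.* We start from the Hamiltonian on the left and construct a trial state for $\mathcal H_1$.

First we empty the upper levels in $|x|\le R+2$, one at a time. For one level, the Hamiltonian is $\Lambda'n^b+V$ plus terms that do not act on it, with $\Lambda'\ge\ell^5/2$ and $\|V\|\le C\ell$. The eigenvalue equation for a ground state $\psi$ gives $\|n^b\psi\|\le\|V\|/(\Lambda'-2\|V\|)$. Equation (11), with $G=1-n^b$, bounds the cost of emptying the level by $C\ell^2/\Lambda'$. The total cost is $O(\ell^{-2})$, and the $r_j$ inside this region drop out.

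Next we fix a small $\delta$ and pin one cell in every second interval of $\delta\ell$ cells across $|x|\le R+1$. Lemma 1 applies each time: deleting the spins of $J$ changes the $v_j$ terms, the perturbation, and $Y$ by $O(|J|/\ell)$. For $W_X$ this follows from the Fourier representation of $\chi$. The number of pins is independent of $\ell$, so their total cost is $o(1)$.

Let $\varphi$ be the pinned ground state, and $K$ its exchange energy between the outermost pins. We keep its reduced state outside these pins and insert a product state between them. We may also apply a symmetry to the last pin and everything to its right. This changes the energy outside by at most $O(1/\ell)$.

Between the pins, all terms other than exchange have bounded total norm. If $K$ exceeds a sufficiently large constant, geodesic interpolation between the outermost pins already lowers the energy. We may therefore assume $K\le C$.

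Let $\mathbf n$ be the piecewise geodesic, in the untwisted frame, through the pinned directions. Equation (9) has two consequences.

First, each spin is opposite to the nearest pinned direction with probability at most $C\delta$. Every operator on a bounded number of cells therefore has its classical expectation, up to $O(\sqrt\delta)$. Expanding the square gives $\|(M_{i,X}-M_{i,X}[\mathbf n])\varphi\|^2\le C\sqrt\delta+o(1)$, and likewise for the adjoint. It follows that $\langle Y\rangle=y[\mathbf n]+O(\delta^{1/4})+o(1)$.

Second, a segment of $m$ bonds between pins $\mathbf n_i$ and $\mathbf n_i^+$ has exchange energy at least $\sum_i\ell t_i|\mathbf n_i^+-\mathbf n_i|^2/(4m)$. These chords have length $O(\sqrt\delta)$, so the bound equals the classical gradient energy up to a factor $1+O(\delta)$.

The energy of $\varphi$ between the outermost pins is thus at least

$$
\mathcal E[\mathbf n]-cy[\mathbf n]-C\delta^{1/4}-C\eta_0-o(1).
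$$

Take $\tilde{\mathbf n}=\mathbf n$ if $\mathbf n$ is $\eta$-flat, and use Lemma 2 otherwise. In both cases $\mathcal E[\tilde{\mathbf n}]\le\mathcal E[\mathbf n]-cy[\mathbf n]+cy_\eta$.

The product state sampled from $\tilde{\mathbf n}$ has energy at most $\mathcal E[\tilde{\mathbf n}]+C\eta_0+o(1)$. For the exchange terms this is Cauchy-Schwarz on each bond. The other terms are Riemann sums, which converge uniformly because $\int|\tilde{\mathbf n}'|^2$ is bounded. Letting $\ell\to\infty$ and then $\delta\to0$ completes the proof. $\square$

Now take $Y=W_X$, with the flatness tolerance so small that $y_\eta=0$. Call a block a bulk block if Lemma 3 applies to it. The lemma can be iterated over any set of bulk blocks spaced by at least $2R+10$. Averaging over residue classes of $X$ removes the spacing condition. For **every** set $\mathcal A$ of bulk blocks, we obtain

$$
\mathcal H-E(\mathcal H)\ge\sum_{X\in\mathcal A}\big(c_0W_X+c_0\ell^5N_X^b-\eta_1\big),\qquad \eta_1=C\eta_0+o(1),\tag{12}
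$$

with a fixed $c_0>0$. The error is proportional to $|\mathcal A|$ and does not grow with $L$.

### C. Domain walls in imaginary time

Let $\mathcal T=e^{-T[\mathcal H-E(\mathcal H)]}$ and $\Gamma_X={\rm sgn}\,O_X$, with ${\rm sgn}\,0=0$. In $\langle\Psi|\mathcal T\cdots\mathcal T|\Psi\rangle$, insert between successive factors the resolutions

$$
1=\sum_{\sigma=\pm}(1+\sigma\Gamma_X)/2
$$

for all bulk blocks. This assigns a complex amplitude to every configuration of signs on a rectangular space-time grid. An edge is *broken* if its two signs differ.

**Lemma 4.** Given $\lambda>0$, there is a $T$ such that the following holds for large $\ell$ and small $\eta_0$. Fix the signs on any set of points containing $n$ broken edges, and sum over all other signs. The resulting amplitude has modulus at most $e^{-\lambda n/2}$.

*Proof.* Let $\Pi_m$ project onto the supports of the fixed factors at time $m$. Count each spatial edge with the time step that precedes it. It suffices to prove $\|\Pi_m\mathcal T\Pi_{m-1}\|\le e^{-\lambda n/2}$ for a single step with $n$ broken edges.

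Let $\xi$ increase smoothly from zero on $(-\infty,0]$ to one on $[a,\infty)$. For $0\le\tau\le T$, let $F(\tau)$ be the sum of

- $\lambda(\tau/T)W_X$ for each broken spatial edge $(X,X+1)$, and
- $\lambda\,\xi(\sigma O_X+a\tau/T)$ for each broken temporal edge at $X$ with final sign $\sigma$.

Then $F(0)=0$ on the range of $\Pi_{m-1}$, and $F(T)=\lambda n$ on the range of $\Pi_m$. If $\mathcal A$ is the set of blocks $X$ that occur, then $\dot F\le(C\lambda/T)\sum_{\mathcal A}W_X$. We choose $T=C\lambda/c_0$.

We claim that

$$
{\rm Re}\,\big(e^F\mathcal He^{-F}\big)\ge\mathcal H-C_\lambda\sum_{X\in\mathcal A}\big(\ell^{-1}+\ell^4N^b_X\big).\tag{13}
$$

Call an operator macroscopic if it is $1/\ell$ times a sum of bounded finite-range terms, one for each of $O(\ell)$ cells. Two such operators have a commutator of norm $O(1/\ell)$.

Let $\mathcal H_Z$ collect the exchange, $v_j$, and perturbation terms that begin in block $Z$. Both $M_{i,X}$ and $[M_{i,X},\mathcal H_Z]$ are macroscopic. For the latter, note that in the untwisted frame each $h_{i,j}$ commutes with the total spin of its bond, and the weight in $M_{i,X}$ changes by $O(1/\ell)$ across that bond. Hence

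$$
\|[O_X,[O_{X'},\mathcal H_Z]]\|\le C/\ell .
$$

Only a bounded number of terms of $F$ fail to commute with $\mathcal H_Z$, and they are smooth functions of the commuting $O_X$. Fourier transformation therefore gives $\|[F,[F,\mathcal H_Z]]\|\le C_\lambda/\ell$. Taylor's formula gives the same bound for ${\rm Re}(e^F\mathcal H_Ze^{-F})-\mathcal H_Z=(\cosh{\rm ad}_F-1)\mathcal H_Z$.

The corresponding change of $r_j$ has norm at most $C_\lambda\ell$. It still vanishes when compressed to empty upper levels, since $F$ does not act on them. By Cauchy-Schwarz it is at least $-C_\lambda\ell(\ell^{-3}+\ell^3n^b_{\rm loc})$, where $n^b_{\rm loc}$ counts upper-level atoms in the two cells. Summing proves Eq. (13).

Finally, put $\varphi(\tau)=e^{F(\tau)}e^{-\tau[\mathcal H-E(\mathcal H)]}\Pi_{m-1}\varphi_0$. Equations (12) and (13) give

$$
\frac d{d\tau}\ln\|\varphi\|\le n(\eta_1+C_\lambda/\ell).
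$$

Thus $\|\Pi_m\mathcal T\Pi_{m-1}\|\le\exp[-\lambda n+Tn(\eta_1+C_\lambda/\ell)]\le e^{-\lambda n/2}$. $\square$

A *contour* is a maximal set of broken edges connected through shared plaquettes. Whether a given set $\gamma$ is a contour depends on at most $6|\gamma|$ signs. The amplitude for specified distinct contours to be present is therefore bounded by $\prod_\gamma z^{|\gamma|}$, with $z=64e^{-\lambda/2}$.

There are at most $C^n$ connected sets of $n$ edges through a given edge. Their total weight is thus at most $\zeta^n$, where $\zeta$ can be made arbitrarily small by the choice of $\lambda$.

Since the amplitudes are complex, we use inclusion-exclusion in place of a union bound. For any family $\mathcal F$ of connected sets, it gives

$$
\big|{\rm amplitude}(\text{some }\gamma\in\mathcal F\text{ is a contour})\big|\le\exp\Big(\sum_{\gamma\in\mathcal F}z^{|\gamma|}\Big)-1 .\tag{14}
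$$

The same bound holds when finitely many further signs are fixed.

### D. Degeneracy, edge states, and bulk gap

Number the bulk blocks from $1$ to $\mathcal L\ge L/\ell-C$, and make the grid longer in time than $\mathcal L$. Consider two distinct grid points separated by $m$ time steps. If their signs differ, some contour separates them.

A separating contour of length $n<\mathcal L-2$ must pass within distance $n+2$ of one of the points. Otherwise both points lie outside its bounding box, whose complement is connected. Every longer separating contour must cross a fixed path between the points, of length at most $\mathcal L+m$. The sum in Eq. (14) is therefore at most

$$
C\sum_{n\ge1}n^2\zeta^n+C(\mathcal L+m)\zeta^{\mathcal L-2}.
$$

For small enough $\zeta$, it follows that

$$
\big|\langle\Gamma_X\mathcal T^m\Gamma_{X'}\rangle-1\big|\le\eta\qquad\text{for }m\le e^{\mathcal L}.\tag{15}
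$$

The vector $\Gamma_X\Psi$ has the same $N$ as $\Psi$, opposite $P$, and norm at most one. Take $X=X'$ and $m=\lfloor e^{\mathcal L}\rfloor$. Equation (15) bounds the lowest excitation energy in that sector by $(\ln2)/(mT)$, which proves (i).

In fermion variables, the strings in $O_1$ run to the left end, apart from one factor $P$. Thus $\Gamma_1=iPZ_L$, with $Z_L$ Hermitian and supported near that end. Likewise $\Gamma_{\mathcal L}=iP(-1)^NZ_R$, with $Z_R$ supported near the right end. Both anticommute with $P$. Hence $\Gamma_1\Gamma_{\mathcal L}=(-1)^NZ_LZ_R$, and Eq. (15) proves (ii).

For (iii), shift the blocks so that neither $j$ nor $j'$ lies in the support of any $O_X$. This is possible because $f$ occupies a quarter of a block. Owing to its string, $c_j$ commutes with the $O_X$ on one side of $j$ and anticommutes with those on the other. Inserting it therefore reverses the signs on half of a time slice.

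We define the broken edges of each time step using the signs at the two ends of that step. Lemma 4 then holds unchanged, but one plaquette at each insertion has an odd number of broken edges. Either one contour joins the two odd plaquettes, or two separate contours join them to the boundary. These alternatives are exclusive, and the contours are unique.

Summing their weights and sending the temporal boundaries to infinity gives Eq. (7), with $\tau_0=T\ell$. An insertion outside the bulk blocks produces no odd plaquette. In that case $l_j\le C\ell$, and the same bound holds. Setting $j=j'$ and $m\approx2l_j/\ell$ gives the bound on the spectral weight.

Finally, $M=M_{o,1}$ removes one atom and is supported near the left end. Equation (12) gives $\langle W_1\rangle\le\eta_1/c_0$ and $\langle N^b_1\rangle\le C\ell^{-5}$. The first bound keeps $\|O_1\Psi\|$ away from zero. Since $\|[M,M^\dagger]\|\le C/\ell$, it also keeps $\|M\Psi\|$ and $\|M^\dagger\Psi\|$ away from zero.

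The unnormalized excitation energies of these two vectors add up to $\langle[M,[\mathcal H,M^\dagger]]\rangle$. The macroscopic-operator estimate bounds this by $C/\ell$, with the $r_j$ contributing only $C\langle N_1^b\rangle^{1/2}$. In the original units the cost is $C/\ell^2$, which completes (iii). Part (iv) is proved in Sec. V.

## IV. Phase diagram

### A. The locking window

**Proposition.** Fix $t_i,w>0$ and any fillings $\bar\rho_i\in(0,1)$. If

$$
|q|<\frac4\pi\sqrt{w\Big(\frac{\bar B_o}{t_c}+\frac{\bar B_c}{t_o}\Big)},\tag{16}
$$

then (S) holds for all sufficiently large $u_o,u_c$, with $\kappa$ locally uniform in the parameters.

*Proof.* Put $\vartheta=\theta_o-\theta_c$ and $\mathcal D^{-1}=(t_o\bar B_o)^{-1}+(t_c\bar B_c)^{-1}$. Equation (3) gives $t_o\bar B_oq_o=-t_c\bar B_cq_c=q\mathcal D$. Write

$$
\epsilon=\|\mathbf n'\|^2+\omega(\mathbf n')+\mathcal V(\mathbf n),
$$

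with the metric $\sum_it_i|d\mathbf n_i|^2/4$ and the smooth one-form $\omega=-2\sum_it_iq_iB_i\,d\theta_i$.

Let $X_1=|\sin\vartheta|$ and $X_2=|\rho-\bar\rho|$. By Eq. (4), the potential is stationary on $\mathcal C$. With $u=\min u_i$ and $C$ independent of $u_i$,

$$
\mathcal V-\epsilon_*\ge4w\bar B_o\bar B_cX_1^2-CX_1X_2+(u-C)X_2^2 .
$$

Define

$$
\Phi=-2q\mathcal D\int_0^\vartheta\Big(1-\frac\pi2|\sin s|\Big)ds,
$$

multiplied by a smooth cutoff in $\rho$ that equals one near $\bar\rho$ and vanishes near the poles. The integral is $\pi$-periodic, so $\Phi$ is invariant under the symmetries. At $\rho=\bar\rho$ we have $\omega-d\Phi=-\pi q\mathcal D|\sin\vartheta|\,d\vartheta$. Hence, in the dual metric,

$$
\|\omega-d\Phi\|\le\pi|q|\sqrt{\mathcal D}\,X_1+CX_2 .
$$

For small $\kappa'>0$, completing the square gives

$$
\epsilon-\epsilon_*-\Phi'\ge\kappa'\|\mathbf n'\|^2+\mathcal V-\epsilon_*-\frac{\|\omega-d\Phi\|^2}{4(1-\kappa')} .
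$$

The potential part is bounded below by a quadratic form in $X_1,X_2$. For small $\kappa'$, its $X_1^2$ coefficient is positive when $\pi^2q^2\mathcal D<16w\bar B_o\bar B_c$, which is Eq. (16). The form is then positive definite for large $u$. Since $d^2\le C(X_1^2+X_2^2)$, integration proves (S). $\square$

The bound in Eq. (16) is the Pokrovsky-Talapov threshold [16], at which a kink of $\vartheta$ at frozen densities has zero energy. For large $u_i$, Eq. (4) can be inverted locally, so the window is also open in $\mu_o$ and $\mu_c$.

Two families of physical parameters reach this window. In both, $\bar U$ sets the mean of the $u_i$ and $U_x$ sets $w$, while $\mu$ and $\Omega_c-\Omega_o$ set the fillings.

- If $\delta_o/\Lambda_o=\delta_c/\Lambda_c\ne0$, then $q=0$. The pairing momentum $Q=-2\arctan[(\delta_o/\Lambda_o)\tan(\phi/2)]$ is of order one.
- If $\delta_i/\Lambda_i=x_i/\ell$, then $q\to(x_c-x_o)\tan(\phi/2)$ and $u_o-u_c$ stays bounded. The channels prefer different momenta but lock to the weighted mean in Eq. (3).

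By continuity, Theorem 1 covers an open set of the physical parameters for each large $\ell$.

In both families $\Omega_c/\Omega_o\to1$, the limit in which the tFF region of Ref. [3] disappears. To see why, note that the even part of a locked product state is, in each channel, the BCS state

$$
\exp\Big[\frac{\bar\rho_i}{1-\bar\rho_i}\sum_{j<j'}e^{iQ(j+j')/2}a^\dagger_{i,j}a^\dagger_{i,j'}\Big]|0\rangle ,
$$

up to a phase convention. This is a topological Kitaev-chain state [17]. Each channel has Zak phase $\pi$, so the total Zak phase does not detect the doublet.

### B. The closed-channel regime

In the tFF state of Ref. [3], the open channel is nearly empty. The following result treats the corresponding lattice regime and does not require the scaling in Eq. (2).

**Theorem 2.** Let $\Delta_0=E_o-\mu$ and $v=t+|U_+|+|U_-|$. There is an absolute constant $C$ such that, if $\Delta_0\ge Cv$, every state with odd $N_o$ lies at least $\Delta_0/C$ above the ground state of $H-\mu N$. This holds for every $L$ and every filling of the closed channel.

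*Proof.* We work in the original energy units. In the spin representation, resetting the open-channel levels of a set $\mathcal A$ of cells to the vacuum gives

$$
\hat H\ge\sum_{j\in\mathcal A}(\Delta_0W_j-Cv),
$$

where $W_j$ now projects onto odd open-channel occupation of cell $j$.

Use the signs $\Gamma_j=(-1)^{N_o(\le j)}$, $0\le j\le L$, and the time step $T=\lambda/\Delta_0$. In the proof of Lemma 4, take the weight $\lambda(\tau/T)W_j$ for a broken spatial edge and $\lambda(1+\sigma\Gamma_j)/2$ for a broken temporal edge.

These weights commute with all on-cell terms. Each fails to commute with at most two intercell terms, of norm $O(v)$. The growth rate of $\ln\|\varphi\|$ is therefore at most $C_\lambda vn$. Lemma 4 follows once $\Delta_0\ge2C_\lambda v$.

In an odd eigenstate, $\Gamma_0=1$ and $\Gamma_L=-1$ at all times. Some contour must then cross every time slice. If the excitation energy is $\varepsilon$, Eq. (14) gives $e^{-mT\varepsilon}\le CL\zeta^{m-1}$ for all large $m$. Taking $\zeta\le e^{-1}$ and $m\to\infty$ yields $\varepsilon\ge\Delta_0/\lambda$. $\square$

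A nontrivial mean-field Zak phase in the closed channel alone thus does not produce a parity doublet at fixed $N$. This agrees with the bosonization picture of a single paired channel [18].

## V. Pair correlations and detection

We now prove Theorem 1(iv). Let $Y$ be a fixed small multiple of the Hermitian or anti-Hermitian part of

$$
\overline{e^{iQp}\Delta^\dagger_{i,j+p}\Delta_{i',j}}-s_is_{i'}\bar B_i\bar B_{i'},
$$

taken with either sign and normalized to be Hermitian. This operator is symmetric.

With empty upper levels, $\Delta_{i,j}=s_ia_{i,j-1}a_{i,j}$. Its classical value is $s_iB_ie^{2i\theta_i}e^{iQ(j-1/2)}$, up to a sign common to both channels. On $\mathcal C$, the phase $e^{2i\theta_i}$ is the same in both channels. Hence $y_{\eta'}\le C\eta'$ for flatness tolerance $\eta'$, uniformly in $p$.

Apply Lemma 3 with range $r+5$ and $\mathcal H_1=\mathcal H$. The variational principle gives

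$$
c\langle Y\rangle\le E(\mathcal H)-E(\mathcal H-cY)\le cC\eta'+C\eta_0+o(1).
$$

Choose $\eta'$ small, then $\eta_0$ small and $\ell$ large. This proves the first bound in Eq. (8). The same argument applied to $\overline{n_{i,j}}-\bar\rho_i$ proves the second. $\square$

Equation (8) gives a direct signal of locking. Over distances up to $r\ell$, the pair correlations of both channels oscillate with the same wave number $Q$. For $r|q|\gg1$, this resolves $Q$ from the momenta $2k_o$ and $2k_c$ of the two band minima. Equation (3) predicts how $Q$ shifts with the fillings. Spatially resolved spectroscopy gives a second signal, since Eq. (7) confines the subgap single-atom weight to the ends.

## VI. Summary

We have proved that a tFF phase exists beyond mean-field theory in a four-component lattice gas with SOC and on-site OFR interactions. It has a common pairing momentum, an exponentially degenerate parity doublet, correlated edge operators, and a bulk single-atom gap. It is stable against weak local perturbations that conserve $N$ and $P$. When the open channel lies far above the chemical potential, the doublet is absent.

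These results concern Eq. (1); they are not proved for the continuum Hamiltonian of Ref. [3]. Theorem 1 requires strong laser coupling, weak spin exchange, and weak additional interactions between the channels. It applies at the atom number selected by $\mu$, and its constants are not optimized. We have not established the expected power-law decay of pair correlations beyond the distances in Eq. (8). That decay, and the extension to strong spin exchange, remain open.
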